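\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\tor}{\mathfrak t}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title{Deformations of Lie Algebras Beyond Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D15, 17B30, 17B56, 14J28}
\keywords{versal deformations, Lie algebras, moduli space, universality}

\begin{document}

\begin{abstract}
Fialowski and Penkava showed that the moduli space of four dimensional
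complex Lie algebras consists of projective orbifolds joined by jump
deformations, and later conjectured the same in every dimension. We
show that this fails in every dimension $n\ge5$. For $n\ge14$ the
algebras cannot even be listed in rational families, because a K3
surface occurs in the moduli space. Every quasi-projective scheme over
$\overline\Q$ is an open part of the moduli space in all large
dimensions, and we determine exactly which rings are bases of
miniversal deformations of Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

The Lie algebra structures on $\C^n$ form an affine scheme $\LL_n$,
whose irreducible components are known for $n\le7$ \cite{CD,KN}. The
moduli space $\MM_n$ is the set of $\GL_n$-orbits in $\LL_n$, with the
quotient of the classical topology. By computing all miniversal
deformations, Fialowski and Penkava \cite{fp4} found that $\MM_4$ is
made up of the orbifolds $\PP^2/\Sigma_3$, $\PP^1/\Sigma_2$, $\PP^1$
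and finitely many points. These strata are attached to each other in a
simple way. A deformation $d_t$ of $d$ is a \emph{jump deformation} if
the $d_t$ with $t\ne0$ are isomorphic to each other but not to $d$.
Every deformation which leaves a stratum of $\MM_4$ is a jump, or
factors through a jump. The same holds in lower dimensions \cite{fp3}.

Fialowski and Penkava conjectured that every $\MM_n$ is stratified by
projective orbifolds which are attached by this rule; see
\cite[Conjecture 8.5]{DC} and \cite[Section 8]{fp5}. In \cite{fps} they
constructed such strata, in all dimensions, for the algebras with an
abelian ideal of codimension one. In \cite{fp5} they treated dimension
five, where they had to admit quasi-projective strata.

Our goal is to settle this conjecture for Lie algebras in each
dimension, and to find what is true in its place. We use only the
following two consequences of the conjecture, which also follow from
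its quasi-projective form.
\begin{enumerate}
\item[(A)] Each stratum is the set of isomorphism classes occurring in
a holomorphic family of Lie algebras over a connected complex manifold.
\item[(B)] If $d$ has no jump deformations, then every holomorphic
deformation $d_t$ of $d$ lies in the stratum of $d$ for small $t$.
\end{enumerate}

\begin{thm}\label{T1}
For every $n\ge5$ there is a solvable Lie algebra $d$ which lies on two
irreducible components of $\LL_n$, and has a neighborhood in which no
algebra has a jump deformation. No partition of $\MM_n$ satisfies
\textup{(A)} and \textup{(B)}.
\end{thm}

Together with \cite{fp3,fp4}, this shows that the conjecture holds
precisely for $n\le4$. For $n=5$ the theorem contradicts the statement
in \cite{fp5} that the strata are joined only through jump
deformations. It does not affect the list of algebras given there, and
we locate our example in that list in Section~\ref{compare}.

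One might give up the rule for attaching strata and keep only their
shape. This is not possible either.

\begin{thm}\label{T2}
For every $n\ge14$, some irreducible component of $\LL_n$ has a
dominant rational map to a K3 surface. The Lie algebras of dimension
$n$ cannot be exhausted, up to isomorphism, by countably many families
whose structure constants are rational functions of free parameters.
\end{thm}

When the dimension is allowed to grow, no special geometry remains.

\begin{thm}\label{T3}
Let $X$ be a quasi-projective scheme over $\overline\Q\subset\C$. For
all sufficiently large $n$ there is a family of $n$-dimensional
solvable Lie algebras over $X_\C$ which is miniversal at every point,
and whose members are pairwise nonisomorphic. It identifies $X(\C)$
with an open subset of $\MM_n$, and none of its members has a jump
deformation.
\end{thm}

\begin{thm}\label{T4}
A complete local $\C$-algebra is the base of a miniversal deformation
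of a finite dimensional complex Lie algebra if and only if it is
isomorphic to
$$\C[[z_1-a_1,\dots,z_r-a_r]]/(f_1,\dots,f_k)$$
for some $f_1,\dots,f_k\in\Q[z_1,\dots,z_r]$ with a common zero
$a\in\C^r$.
\end{thm}

Theorem~\ref{T4} is a form of Murphy's law in the sense of Vakil
\cite{Va}, except that the ring is obtained exactly, without extra
smooth parameters. Particular singular bases have been known since
Richardson's rigid algebras with $H^2\ne0$ \cite{Ri}; see also
\cite{CP}.

Several ideas in the proofs come from earlier work. Passing from a
solvable algebra to its graded nilradical is the idea of the reduction
theorem of Carles (see \cite{CP}), of which we prove the cases we need.
Graded algebras with one dimensional components have long been studied
by calculations like those of Section~\ref{K3}; see \cite{Mi}. The
algebras of Section~\ref{conf} are extensions of Lie poset algebras,
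whose deformations were studied by Coll and Gerstenhaber \cite{CG}.
Every projective scheme is known to be a moduli space of modules over a
\emph{fixed} associative algebra \cite{Hi,Re}, and we encode equations
in a similar way. In our problem the coefficients of the equations can
deform too. We make them rigid by von Staudt's constructions, as in
Mn\"ev's theorem \cite{Mn}.

After some preliminaries, we construct three families of algebras and
determine their deformations in Sections~\ref{two}--\ref{conf}. The
theorems are deduced in Section~\ref{descr}.

\section{Preliminaries}

A \emph{base} is a henselian local $\C$-algebra $R$ with maximal ideal
$\m$ and residue field $\C$. Complete local algebras and algebras of
germs of holomorphic functions are examples. A \emph{deformation}
$\g_R$ of $\g$ is an $R$-Lie algebra structure on $\g\otimes R$ which
reduces to $\g$ modulo $\m$. An \emph{equivalence} is an isomorphism
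which reduces to the identity.

A family of Lie algebras over a scheme $B$ is a vector bundle with a
Lie bracket. We call it \emph{complete} at $b\in B(\C)$ if every
deformation of the fiber $\g_b$, with any base $R$, is equivalent to
the one induced by an $R$-point of $B$ centered at $b$. It is
\emph{miniversal} at $b$ if, in addition, this $R$-point is unique
whenever $\m^2=0$. Then $\widehat{\mathcal O}_{B,b}$ is the base of the
miniversal deformation of $\g_b$ in the usual sense \cite{FF}, and this
base is unique up to isomorphism. The uniqueness of the $R$-point
amounts to the injectivity of the map $T_bB\to H^2(\g_b,\g_b)$.

Taking $R$ to be the algebra of germs of holomorphic functions on
$\LL_n$ at $\g_b$, we obtain the following.
\begin{itemize}
\item[($*$)] If a family is complete at $b$, and $B'$ is a neighborhood
of $b$, then every structure in $\LL_n$ close enough to $\g_b$ is
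isomorphic to $\g_{b'}$ for some $b'\in B'$.
\end{itemize}

For $h\in\g$, write $\g=\bigoplus\g^\alpha$ for the decomposition into
generalized eigenspaces of $\ad h$, with $\g^\alpha=0$ if $\alpha$ is
not an eigenvalue.

\begin{lem}\label{wt}
Let $\g_R$ be a deformation of $\g$, and let $\tilde h\in\g_R$ lift
$h$.
\begin{enumerate}
\item[(a)] There is a unique decomposition $\g_R=\bigoplus\g_R^\alpha$
into free $\ad\tilde h$-stable submodules lifting the $\g^\alpha$. We
have $\tilde h\in\g_R^0$ and
$[\g_R^\alpha,\g_R^\beta]\subseteq\g_R^{\alpha+\beta}$.
\item[(b)] If $\m^2=0$, then between two equivalent deformations there
is an equivalence which respects the decompositions given by
$\tilde h=h\otimes1$.
\end{enumerate}
\end{lem}

\begin{proof}
Hensel's lemma factors the characteristic polynomial of $\ad\tilde h$,
and this gives the decomposition. By the Cayley--Hamilton theorem, a
linear map is zero if it intertwines two endomorphisms whose reductions
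have no common eigenvalue. Apply this to the projections between two
decompositions, to the components of $\tilde h$, and to the components
$\g_R^\alpha\otimes\g_R^\beta\to\g_R^\gamma$ of the bracket. This
proves (a).

In (b), an equivalence sends $h$ to $h+a+y$, with $a\in\m\g^0$ and
$y\in\bigoplus_{\alpha\ne0}\m\g^\alpha$. Choose $z\in\m\g$ with
$[z,h]=-y$, and compose with the automorphism $1+\ad z$. Now $h$ goes
to $h+a$, which by uniqueness defines the same decomposition as $h$.
\end{proof}

We also use the fact that the Cartan subalgebras of a complex Lie
algebra are conjugate under its automorphism group.

\section{An Algebra on Two Components}\label{two}

Let $n=5+m$ with $m\ge0$. Put $V=\langle v_1,v_2,v_3\rangle$ and
$W=V\oplus\langle w_1,\dots,w_m\rangle$. Consider the operators on $V$
given by
$$
X=\begin{bmatrix}0&0&q\\1&0&p\\0&1&0\end{bmatrix},\qquad
H=\diag(0,1,2).
$$
We have $\tr X^2=2p$ and $\tr X^3=3q$, and the entries of $[H,X]-X$ lie
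in the ideal $(p,q)$. Let $B$ be the affine scheme with coordinates
$\eps,p,q,\mu_j,\nu_j$, where $1\le j\le m$, and equations
\begin{equation}\label{rel}
\eps p=\eps q=\eps\nu_1=\dots=\eps\nu_m=0.
\end{equation}
We define a family over $B$ on $\langle h,x\rangle\oplus W$, with $W$
an abelian ideal, by
\begin{align*}
[h,x]&=\eps x,&[h,v]&=(1+X^2+\eps H)v,&[x,v]&=Xv,\\
&&[h,w_j]&=\mu_jw_j,&[x,w_j]&=\nu_jw_j,
\end{align*}
for $v\in V$. The Jacobi identity follows from \eqref{rel}. Let $d$ be
the fiber at the point $o$ where $\mu_j=3^j$ and all other coordinates
vanish. For $d$, the generalized eigenspaces of $\ad h$ are
$\langle h,x\rangle$, $V$ and the $\langle w_j\rangle$, with
eigenvalues $0$, $1$ and $3^j$.

\subsection{The miniversal deformation}

\begin{prop}\label{mini}
The family is miniversal at $o$. In particular, for $n=5$ the base of
the miniversal deformation of $d$ is $\C[[\eps,p,q]]/(\eps p,\eps q)$.
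\end{prop}

\begin{proof}
Apply Lemma~\ref{wt} to a deformation $\g_R$ of $d$, and lift the basis
compatibly with the decomposition. No sum of two nonzero eigenvalues is
an eigenvalue, so $\bigoplus_{\alpha\ne0}\g_R^\alpha$ is an abelian
ideal. All traces below are taken on $\g_R^1$.

Since $\tr h$ is a unit, we can subtract a multiple of $h$ from $x$ to
get $\tr x=0$. As $\tr[h,x]=0$, we then have $[h,x]=\eps x$ with
$\eps\in\m$. In the basis $v_1$, $v_2=[x,v_1]$, $v_3=[x,v_2]$, the
element $x$ acts by a matrix $X$ of the above form. If $h$ acts by $A$,
then $[A,X]=\eps X$, and so
$$\eps\tr X^k=\tr([A,X]X^{k-1})=0.$$
Thus $\eps p=\eps q=0$. The action on $w_j$ gives $\eps\nu_j=0$.

It follows that $A-\eps H$ commutes with $X$. Since $v_1$ is a cyclic
vector, $A=\eps H+c_0+c_1X+c_2X^2$, where $c_0\equiv c_2\equiv1$ and
$c_1\equiv0$ modulo $\m$. Replacing $h$ by $(h-c_1x)/c_0$, and $\eps$
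accordingly, we get $c_0=1$ and $c_1=0$. Replacing $x$ by
$\sqrt{c_2}\,x$, and $v_2,v_3$ accordingly, we get $c_2=1$. So the
family is complete.

Suppose now that a tangent vector at $o$ gives a trivial deformation,
and let $\phi$ be an equivalence from the constant deformation which
respects the decompositions. Then $\g_R^0$ is abelian, so $\eps=0$.
Since $\tr\phi(x)=0$, the element $x$ is a unit multiple of $\phi(x)$.
Comparing characteristic polynomials gives $p=q=\nu_j=0$. Finally
$\tr\phi(h)=3=\tr h$, so $\phi(h)\in h+Rx$ and $\mu_j=3^j$. Hence the
tangent vector is zero.
\end{proof}

\subsection{Jump deformations}\label{nojump}

Every member of the family has the derivations $\ad h$, $\ad x$,
$\ad v_i$, $\ad w_j$, and the projections onto $V$ and the
$\langle w_j\rangle$. These $6+2m$ derivations are linearly independent
at $o$, and therefore near $o$.

Conversely, let $\delta$ be a derivation of $d$. After subtracting some
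$\ad w$ with $w\in W$, we have $\delta h\in\langle h,x\rangle$. Then
$[\delta,\ad h]=\ad\delta h$ preserves the generalized eigenspaces. The
components of $\delta$ between different eigenspaces therefore
intertwine $\ad h$, and so they vanish. Put $Y=\delta|_V$. The element
$\delta x$ acts on $V$ by the traceless operator $[Y,X]$, so
$\delta x=cx$. Then $\delta h$ acts by $[Y,1+X^2]=2cX^2$. This lies in
$\langle1+X^2,X\rangle$ only if $c=0$. So $\delta$ kills $h$ and $x$,
is a polynomial in $X$ on $V$, and is a scalar on each $w_j$. Hence
$\dim\Der d\le(3+m)+(3+m)$.

By semicontinuity and ($*$), all algebras in a neighborhood of $d$ have
$\dim\Der=6+2m$, so their orbits have the same dimension. A jump
deformation strictly raises the dimension of the orbit. Thus \emph{no
algebra in this neighborhood has a jump deformation}.

\subsection{The two components}\label{comps}

As a set, $B$ is the union of the linear spaces $B_1=\{\eps=0\}$ and
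$B_2=\{p=q=\nu_1=\dots=\nu_m=0\}$. Let $Z_i\subseteq\LL_n$ be the
Zariski closure of the union of the orbits coming from $B_i$. Each
$Z_i$ is irreducible, and $Z_1\cup Z_2$ contains a neighborhood of $d$
by ($*$).

On $Z_1$ the derived algebra has dimension at most $3+m$. At a point of
$B_2$ near $o$ with $\eps\ne0$, it has dimension $4+m$. On $B_2$ the
subspace $\langle x\rangle\oplus W$ is a nilpotent ideal, so the
Killing form has rank at most one on $Z_2$. At a point of $B_1$ near
$o$ with $p\ne0$ and $q=\nu_j=0$, the Killing form has rank two. Indeed
$h$ and $x$ are orthogonal, the square of $x$ is $2p$, and the square
of $h$ is close to $3+\sum9^j$.

So neither $Z_i$ contains the other, and \emph{$Z_1$ and $Z_2$ are the
two irreducible components of $\LL_n$ through $d$}.

\subsection{Comparison with the Fialowski--Penkava list}\label{compare}

Write $\psi^{ij}_k$ for the bracket $[e_i,e_j]=e_k$. The list in
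\cite{fp5} contains the algebra
$$
d_9(0:1)=\psi^{23}_1+\psi^{34}_2+\psi^{15}_1+\psi^{25}_2+\psi^{35}_4
+\psi^{45}_1+\psi^{45}_4.
$$
The basis $h=-e_5$, $x=i(e_1+e_3-e_4)$, $v_1=e_4$, $v_2=ie_2$,
$v_3=e_1$ identifies it with $d$ for $n=5$. Along $B_2$ it keeps its
four dimensional nilradical. Along $B_1$ it deforms, without any jump,
to algebras with nilradical $\C^3$.

\section{A K3 Surface of Lie Algebras}\label{K3}

\subsection{The graded algebras}

Let $S=\{2,3,\dots,13,15\}$. We consider Lie algebras $\n$ with basis
$e_i$, $i\in S$, and brackets $[e_i,e_j]=c_{i,j}e_{i+j}$, where $e_k=0$
for $k\notin S$. Let $Y$ be the scheme of such structures with
\begin{equation}\label{norm}
c_{3,5}=c_{4,7}=1,\qquad c_{2,i}=1\quad(i=3,\dots,11,13).
\end{equation}
If these constants are merely nonzero, they can be made equal to $1$ by
rescaling each $e_i$ by a factor $t_i$. Indeed, the conditions on the
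$c_{2,i}$ determine all $t_i$ from $t_2,t_3,t_4$. Once these conditions
hold, a rescaling which preserves them multiplies $c_{3,5}$ by
$t_3^2/(t_2t_4)$ and $c_{4,7}$ by $t_4/t_2^2$. It also follows that a
rescaling which preserves \eqref{norm} has $t_i=(t_3/t_2)^i$, and so
changes no structure constant.

Put $u_i=e_{4+2i}$ for $0\le i\le4$ and $w_j=e_{3+2j}$ for
$0\le j\le6$. For a sequence $b$, put $(\nabla b)_j=b_j-b_{j+1}$. The
operator $\ad e_2$ is a derivation precisely when the remaining
brackets are as in Table~\ref{tab}, for some $b_0,\dots,b_4$, $\lambda$
and $\kappa$. Here $b_2=c_{4,7}=1$.

\begin{table}[ht]
\begin{tabular}{ll}
\hline
$[u_i,w_j]=(\nabla^ib)_j\,w_{i+j+2}$&for $i+j\le4$\\
$[u_0,u_1]=\lambda u_3$&$[u_0,u_2]=\lambda u_4$\\
$[w_0,w_1]=u_2$&$[w_0,w_2]=u_3$\\
$[w_1,w_2]=\kappa u_4$&$[w_0,w_3]=(1-\kappa)u_4$\\
\hline
\end{tabular}
\medskip
\caption{The brackets not involving $e_2$}\label{tab}
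\end{table}

The triples of indices without $2$ whose sum lies in $S$ are $(3,4,6)$,
$(4,5,6)$, $(3,4,5)$, $(3,5,7)$ and $(3,4,8)$. The Jacobi identity for
the last triple follows from those for the first two, by applying
$\ad e_2$ to the first. For $j=0,1$ put
$$
\Delta_j=(\nabla^3b)_j,\qquad
Q_j=2b_jb_{j+3}-b_{j+1}b_{j+3}-b_jb_{j+2}.
$$
The first four triples give the equations of $Y$:
\begin{gather*}
\lambda\Delta_0=Q_0,\qquad\lambda\Delta_1=Q_1,\qquad
\lambda=b_1-\kappa(b_0+b_1),\\
\kappa(\Delta_0-\Delta_1)=b_1-4b_2+5b_3-2b_4.
\end{gather*}

\subsection{The surface}

Write $(x,y,z)=(b_1,b_2,b_3)$. We keep the letter $y$, although $y=1$,
to make the formulas homogeneous. Where $\Delta_0\ne\Delta_1$, we have
$\lambda=(Q_0-Q_1)/(\Delta_0-\Delta_1)$, and the last equation
determines $\kappa$. What remains is $\Gamma=\Theta=0$, where
\begin{align*}
\Gamma&=Q_0\Delta_1-Q_1\Delta_0,\\
\Theta&=2b_0b_4+b_0(5y-7z)+b_4(5x-y)-5x^2+10xy-9xz.
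\end{align*}
Replace $b_0,b_4$ by $\xi=2b_0+5x-y$ and $\eta=2b_4+5y-7z$. Expanding,
we find
$$
2\Theta=\xi\eta-H,\qquad 2\Gamma+2(x-y+z)\Theta=F\xi+G\eta-J,
$$
where
\begin{align*}
F&=(y-z)(4x-2y+z),\\
G&=11x^2-15xy+4y^2+(8x-2y)z,\\
H&=10x^2+5xy-5y^2+(7y-17x)z,\\
J&=10x^3+45x^2y-69xy^2+22y^3\\
&\qquad-(61x^2-114xy+41y^2)z+(15y-35x)z^2.
\end{align*}
Let $Y^\circ\subseteq Y$ be the open set where
$(\Delta_0-\Delta_1)FG\ne0$. It is not empty, since it contains the
point with $b=(0,0,1,0,0)$. The function $\tau=F\xi-G\eta$ identifies
$Y^\circ$ with an open subset of the double plane
$$\tau^2=D,\qquad D=J^2-4FGH.$$
The inverse map is $\xi=(J+\tau)/2F$, $\eta=(J-\tau)/2G$.

\begin{prop}\label{k3}
$Y^\circ$ is irreducible and birational to a K3 surface.
\end{prop}

\begin{proof}
The double cover of $\PP^2$ branched along a reduced sextic with only
double points has rational double points, and its minimal resolution is
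a K3 surface \cite[III.7 and V.22]{BHPV}. We check that $D$ is such a
sextic.

Write $D=\sum_{k=0}^4a_k(x,y)z^k$. The invariant
$I=12a_4a_0-3a_3a_1+a_2^2$ of this quartic in $z$ is a binary form of
degree $8$. It does not change if a linear form in $x,y$ is added to
$z$. Modulo $5$, and with $y=1$, we have
\begin{gather*}
a_4=x^2-1,\qquad a_3=x^3-x,\qquad a_2=4x^4+4x^3+3x^2+3,\\
a_1=2x^4+3x^2+2x,\qquad a_0=(x+2)^2,\\
I=x^8+x^7+x^5+4x^4+x^3+2x+1.
\end{gather*}
The Euclidean algorithm for $I$ and $I'$ over $\mathbb F_5$ has the
monic remainders
\begin{gather*}
x^6+3x^5+x^4+3x^3+4x^2+4x+4,\qquad x^5+x^4+3x^2+2x,\\
x^4+4x^2+1,\qquad x^3+4x^2+x+4,\qquad x^2+3,\qquad x+4,\qquad1.
\end{gather*}
So $I$ has eight distinct roots over $\C$. Also $a_4$ has two distinct
roots.

The point $(0:0:1)$ has multiplicity two on $D$, because $a_4\ne0$.
Suppose that another point has multiplicity at least three. After
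adding a linear form to $z$, this point is $(x_0:y_0:0)$. Then
$a_2,a_1,a_0$ vanish at $(x_0:y_0)$ to orders at least $1,2,3$, so $I$
has a multiple root, which is false. Finally, if $D=D_1^2D_2$ with
$D_1$ nonconstant, then either a common zero of $D_1$ and $D_2$ has
multiplicity at least three, or $D$ is a square. The latter is
impossible, since $a_4$ is not a square.
\end{proof}

\subsection{The solvable extensions}

Let $n=14+m$, and let $M$ be the set of $\mu\in\C^m$ whose coordinates
are distinct and lie outside $S\cup\{0\}$. For
$(c,\mu)\in Y^\circ\times M$ put
$$
\g(c,\mu)=\C h\ltimes(\n_c\oplus\langle f_1,\dots,f_m\rangle),\qquad
[h,e_i]=ie_i,\quad[h,f_k]=\mu_kf_k,
$$
where the $f_k$ commute with each other and with $\n_c$.

\begin{prop}\label{k3fam}
This family is complete at every point where $1,\mu_1,\dots,\mu_m$ are
linearly independent over $\Q$. For any two points of
$Y^\circ\times M$, if $\g(c,\mu)\cong\g(c',\mu')$, then $c=c'$.
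\end{prop}

\begin{proof}
By Lemma~\ref{wt}, a deformation has a basis $h,e_i,f_k$ of
eigenvectors of $\ad h$, and the only other brackets are
$[e_i,e_j]=c_{i,j}e_{i+j}$. Elements of $1+\m$ have square roots in
$1+\m$, so we can arrange \eqref{norm}. If $[h,e_i]=\rho_ie_i$, then
$\rho_i+\rho_j=\rho_{i+j}$ whenever $c_{i,j}$ is a unit. By
\eqref{norm} this gives $\rho_i=i\rho_2/2$, and we rescale $h$ to get
$\rho_i=i$. This proves completeness.

Since $\C h$ is a Cartan subalgebra, we may assume that an isomorphism
sends $h$ to $\theta h$. It then permutes the eigenlines in the derived
algebra $\mathfrak d$. The lines $\C f_k$ are exactly those which are
central in $\mathfrak d$ and do not lie in
$[\mathfrak d,\mathfrak d]$. So the lines $\C e_i$ are permuted, which
gives $\theta S=S$ and $\theta=1$. The isomorphism therefore rescales
each $e_i$, and $c=c'$.
\end{proof}

\section{Lie Algebras from Configurations of Subspaces}\label{conf}

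Let $P$ be a finite poset with greatest element $\infty$. Fix integers
$r_i$ with $r_\infty=N\ge3$ and $0\le r_i<N$ for $i\ne\infty$. A
\emph{configuration} over a base $R$ is a collection $U$ of direct
summands $U_i\subseteq R^N$ of rank $r_i$, such that $U_i\subseteq U_j$
whenever $i<j$. We assume that $N+1$ elements with $r_i=1$ have been
singled out. We call $U$ \emph{framed} if the corresponding lines are
spanned by $e_1,\dots,e_N$ and $e_1+\dots+e_N$. An endomorphism of
$R^N$ which preserves these lines is a scalar.

\subsection{The Lie algebra of a configuration}

The incidence algebra of $P$ is spanned by the matrix units $x_{ji}$
with $i\le j$. Let $\mathfrak a$ be this algebra with the commutator
bracket, and let $\tor$ be the span of the $x_{ii}$. Put
$$\g(U)=(\mathfrak a\otimes R)\ltimes\bigoplus_{i\in P}U_i.$$
The second factor is abelian, and $x_{ji}$ acts on it as the inclusion
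$U_i\to U_j$ and as zero on the other summands. This Lie algebra is
solvable.

Let $\omega_i\in\tor^*$ be the basis dual to the $x_{ii}$. The zero
weight space is $\tor$, which is therefore a Cartan subalgebra. The set
$\Phi$ of nonzero weights consists of the $\omega_j-\omega_i$ with
$i<j$, of multiplicity one, and the $\omega_i$ with $r_i>0$, of
multiplicity $r_i$. A sum of two elements of $\Phi$ is never zero, and
it lies in $\Phi$ only in the cases
\begin{equation}\label{sums}
(\omega_k-\omega_j)+(\omega_j-\omega_i),\qquad
(\omega_j-\omega_i)+\omega_i.
\end{equation}

\begin{prop}\label{red}
Let $U^0$ be a framed configuration over $\C$. Every deformation of
$\g(U^0)$ with base $R$ is equivalent to $\g(U)$ for a framed
configuration $U$ lifting $U^0$. If $\m^2=0$, then $U$ is unique.
\end{prop}

\begin{proof}
Choose $h\in\tor$ such that the $\omega_i(h)$ are linearly independent
over $\Q$. By Lemma~\ref{wt} and \eqref{sums}, a deformation has the
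form $\g_R^0\ltimes\n_R$, where
$$\n_R=\bigoplus_{i<j}Rx_{ji}\oplus\bigoplus_iM_i,$$
and $M_i$ lifts $U_i^0$. The only brackets in $\n_R$ are
$[x_{kj},x_{ji}]=c_{kji}x_{ki}$, with $c_{kji}\in1+\m$, and
$[x_{ji},M_i]\subseteq M_j$.

Rescale the $x_{ji}$ with $j\ne\infty$ so that $c_{\infty ji}=1$. The
Jacobi identity for $x_{\infty k},x_{kj},x_{ji}$ then gives $c_{kji}=1$
for all $i<j<k$. Identify $M_\infty$ with $R^N$. The map
$\ad x_{\infty i}:M_i\to R^N$ is injective modulo $\m$, so it
identifies $M_i$ with a direct summand $U_i$. For $v\in M_i$ and
$i<j<\infty$, the Jacobi identity gives
$[x_{\infty i},v]=[x_{\infty j},[x_{ji},v]]$. So $U_i\subseteq U_j$,
and $x_{ji}$ acts as the inclusion.

Write a generator of the last distinguished line, congruent to
$\sum e_i$, as a sum of vectors from the first $N$ distinguished lines.
Taking these vectors as the basis of $R^N$, we make $U$ framed. Thus
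$\n_R$ is the sum of the nonzero weight spaces of $\g(U)$.

Next, let $\delta$ be a derivation of $\n_R$ which preserves every
weight space. After subtracting the action of an element of
$\tor\otimes R$, we may assume that $\delta$ kills all $x_{\infty i}$.
It then kills all $x_{ji}$, and on each $U_i$ it is the restriction of
$\delta|_{R^N}$. Since $U$ is framed, $\delta|_{R^N}$ is a scalar, so
$\delta$ is the action of a multiple of $\sum x_{ii}$.

As $\tor\otimes R$ acts faithfully on $\n_R$, the action of $\g_R^0$
therefore defines a homomorphism of Lie algebras
$\g_R^0\to\tor\otimes R$. It reduces to the identity, so it is an
isomorphism. Hence the deformation is equivalent to $\g(U)$.

If $\m^2=0$ and $\g(U)$ is equivalent to $\g(U')$, then by
Lemma~\ref{wt} some equivalence preserves the weight spaces. Inside
$R^N$ the summand $U_i$ is $[x_{\infty i},M_i]$. So the induced
automorphism of $R^N$ takes each $U_i$ to $U_i'$. It is then a scalar,
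and $U=U'$.
\end{proof}

\subsection{Removing symmetries}

An isomorphism between two of these algebras might permute the weights.
We prevent this by adding elements with $r_i=0$, which do not change
the set of configurations.

\begin{lem}\label{sym}
Suppose that $r_i>0$ for all $i\in P$. For every sufficiently large
$n$, one can add to $P$ minimal elements of rank zero so that
$\dim\g(U)=n$, and distinct framed configurations over $\C$ give
nonisomorphic Lie algebras.
\end{lem}

\begin{proof}
Number the elements other than $\infty$ by $1,\dots,s$, compatibly with
the order. For each $i$, add $2^is$ elements which lie below exactly
those $j$ with $j\ge i$ in $P$. Let $l_i$ be the number of elements now
lying strictly below $i$. Then $2^is\le l_i<2^{i+1}s$, so
\begin{equation}\label{ls}
s<l_1<\dots<l_s.
\end{equation}
A further element below $\infty$ alone raises $\dim\g(U)$ by $2$. One
below $s$ and $\infty$ alone raises it by $3$. Both preserve
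\eqref{ls}, so we reach every large $n$.

By conjugacy of Cartan subalgebras, we may assume that an isomorphism
$\g(U)\to\g(U')$ preserves $\tor$. It induces a linear map $\sigma$ of
$\tor^*$ which permutes $\Phi$. This map fixes $\omega_\infty$, the
only element of $\Phi$ of multiplicity $N$. So it permutes those
$\alpha\in\Phi$ with $\omega_\infty-\alpha\in\Phi$. These are the
$\omega_i$ and the $\omega_\infty-\omega_i$, for $i=1,\dots,s$.

The number of $\beta\in\Phi$ with $\alpha+\beta\in\Phi$ is preserved by
$\sigma$. By \eqref{sums}, it is at most $s$ for $\alpha=\omega_i$, and
it is $l_i+1$ for $\alpha=\omega_\infty-\omega_i$. By \eqref{ls},
$\sigma$ fixes each $\omega_\infty-\omega_i$, and hence each
$\omega_i$, for $i=1,\dots,s$. As at the end of the previous proof, the
induced automorphism of $\C^N$ takes $U_i$ to $U_i'$, and so $U=U'$.
\end{proof}

\subsection{Configurations for a projective scheme}

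The next lemma is von Staudt's classical construction. We write $[v]$
for the line spanned by $v$.

\begin{lem}\label{staudt}
If $N\ge3$, then every subspace of $\Q^N$ is obtained from the lines
$[e_1],\dots,[e_N],[e_1+\dots+e_N]$ by finitely many sums and
intersections.
\end{lem}

\begin{proof}
Let $A_{ij}$ be the set of $a$ for which $[e_i+ae_j]$ can be obtained.
It contains $0$. It contains $1$, because $[e_i+e_j]$ is the
intersection of $\langle e_i,e_j\rangle$ with
$[\sum e_k]+\langle e_k:k\ne i,j\rangle$. For distinct $i,j,k$ we have
$$
([e_i+ae_j]+[e_j+be_k])\cap\langle e_i,e_k\rangle=[e_i-abe_k].
$$
So every $A_{ij}$ contains $-1$. Taking $a=-1$ or $b=-1$ shows that all
$A_{ij}$ equal one set $A$, and $A$ is closed under negation and
products. It is closed under inverses since $A_{ij}=A_{ji}$. If all
$a_j\in A$, we obtain
$$
\Big[e_i+\sum_{j\ne i}a_je_j\Big]=
\bigcap_{j\ne i}\big([e_i+a_je_j]+\langle e_k:k\ne i,j\rangle\big).
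$$
Finally, $[e_i+ae_j+be_k]+[e_j-e_k]$ meets $\langle e_i,e_j\rangle$ in
$[e_i+(a+b)e_j]$. Hence $A=\Q$, and we obtain all lines and all their
sums.
\end{proof}

\begin{prop}\label{enc}
Let $X$ be a nonempty projective scheme over $\Q$. There are a poset
$P$ with positive ranks $r_i$, and a family of framed configurations
over $X$, which induces a bijection from $X(R)$ to the framed
configurations over $R$ for every base $R$.
\end{prop}

\begin{proof}
Write $X$ as the subscheme of the projective space of lines in a
$\Q$-vector space $W$, with $\dim W\ge2$, defined by forms $f$ of a
common degree $e\ge2$. Put $E=W^{\otimes(e-1)}$, and identify
$E\otimes W$ with $\Q^N$. Choose a basis $\eta_1,\dots,\eta_k$ of $E$,
and put $\eta_0=\eta_1+\dots+\eta_k$. Let $W_a=\eta_a\otimes W$ for
$0\le a\le k$. Let $K$ be the space of symmetric tensors killed by the
polarizations of the forms $f$. Thus $w^{\otimes e}\in K\otimes R$
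precisely when all $f(w)=0$.

By Lemma~\ref{staudt}, there is a finite list $\mathcal F$ of nonzero
proper subspaces of $\Q^N$ with the following properties. It begins
with the lines of the frame, it contains $K$ and all $W_a$, and each
later member is the sum or the intersection of two earlier ones.

The poset $P$ consists of $\mathcal F$, the element $\infty$, elements
$\ell_0,\dots,\ell_k,y$ of rank one, and an element $L$ of rank $k$.
The rank of a member of $\mathcal F$ is its dimension. Below $\infty$,
the order is generated by the inclusions in $\mathcal F$ and by
$$\ell_a<W_a,\qquad\ell_a<L,\qquad y<K,\qquad y<L.$$
A point $Rw$ of $X(R)$ gives the framed configuration
\begin{equation}\label{U}
\begin{gathered}
U_F=F\otimes R\quad(F\in\mathcal F),\qquad
U_{\ell_a}=R(\eta_a\otimes w),\\
U_L=E\otimes Rw,\qquad U_y=Rw^{\otimes e}.
\end{gathered}
\end{equation}
The same formulas, applied to the tautological line bundle, define a
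family over $X$. Clearly \eqref{U} determines $Rw$.

Conversely, let $U$ be framed. If one direct summand contains another
of the same rank, the two are equal. Sums and intersections of
subspaces commute with $\otimes R$. So induction along the list gives
$U_F=F\otimes R$ for all $F\in\mathcal F$.

Hence $U_{\ell_a}=R(\eta_a\otimes w_a)$ for vectors $w_a$ which are
nonzero modulo $\m$. The lines with $a\ge1$ span a summand of rank $k$,
which must be $U_L$. Since $\eta_0\otimes w_0\in U_L$, all $Rw_a$ equal
one line $Rw$, and $U_L=E\otimes Rw$.

Choose a basis of $W\otimes R$ whose first vector is $w$. A generator
of $U_y$ lies in $U_L$, so its nonzero coordinates all have last index
$1$. It is also symmetric, so it is a unit multiple of $w^{\otimes e}$.
Since it lies in $K\otimes R$, we have $Rw\in X(R)$, and $U$ is given
by \eqref{U}.
\end{proof}

\section{Description of the Moduli Space}\label{descr}

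\subsection{Proof of Theorem \ref{T1}}

The first assertion was proved in Sections~\ref{nojump} and
\ref{comps}. Suppose that a partition satisfies (A) and (B). Let $B'$
be the intersection of the scheme $B$ of Section~\ref{two} with a small
ball about $o$. No algebra over $B'$ has a jump deformation. So by (B)
the stratum is locally constant, and hence constant, along every disc
in $B'$. Each point of $B'$ is joined to $o$ by such a disc. Thus one
stratum contains all the algebras over $B'$.

Let $T$ be the connected manifold given by (A) for this stratum. The
points of $T$ whose algebra lies in $Z_1$ form a closed analytic
subset. The stratum contains algebras of $Z_1\setminus Z_2$ arbitrarily
close to $d$, and these are interior points of $Z_1$ in $\LL_n$. So the
analytic subset has an interior point, and is all of $T$. But the
stratum also contains algebras outside $Z_1$, a contradiction.\qed

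\subsection{Proof of Theorem \ref{T2}}

Let $Z$ be the Zariski closure of the image of the map
$$
\GL_n\times Y^\circ\times M\to\LL_n,\qquad
(\gamma,c,\mu)\mapsto\gamma\cdot\g(c,\mu).
$$
It is irreducible. By Proposition~\ref{k3fam} and ($*$), it contains a
nonempty classically open subset of $\LL_n$, so it is an irreducible
component. By the same proposition, the projection to $Y^\circ$ is
constant on the fibers of the map. In characteristic zero it therefore
descends to a dominant rational map $Z\dashrightarrow Y^\circ$. A K3
surface has a nonzero holomorphic $2$-form, so it is not unirational.
By Proposition~\ref{k3}, neither is $Z$.

For a family with rational structure constants, the closure of the
union of its orbits is irreducible and unirational. Suppose that
countably many such closures cover $\LL_n$. An irreducible complex
variety is not a countable union of proper subvarieties, so one of them
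contains $Z$, and hence equals $Z$. This is a contradiction.\qed

\subsection{Proof of Theorem \ref{T3}}

We may assume that $X$ is not empty. Suppose first that it comes from a
projective scheme over $\Q$. Take the configurations of
Proposition~\ref{enc}, and enlarge $P$ as in Lemma~\ref{sym}. The
algebras $\g(U)$ form a family over $X_\C$ with pairwise nonisomorphic
members. It is miniversal everywhere by Proposition~\ref{red}.

In general, $X$ comes from a quasi-projective scheme $X_0$ over a
number field. As a scheme over $\Q$, $X_0$ is open in a projective
scheme, and $X_\C$ is open in $X_0\times_\Q\C$. So we can restrict the
family just constructed.

The map $X(\C)\to\MM_n$ is continuous and injective, and it is open by
($*$). If a member $\g_b$ jumped to $\g'$, then the class of $\g'$
would lie in every neighborhood of the class of $\g_b$. This is
impossible, because $X(\C)$ is Hausdorff.\qed

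\subsection{Proof of Theorem \ref{T4}}

Each ring in the statement occurs, by Theorem~\ref{T3} applied to the
affine scheme defined by $f_1,\dots,f_k$.

Conversely, let $O\subseteq\LL_n$ be an orbit of dimension $s$. Choose
$s$ structure constants which are algebraically independent on $O$.
They define a map $\pi:\LL_n\to\C^s$. The restriction of $\pi$ to $O$
is \'etale on a dense open set. The image of this set contains a
nonempty Zariski open set, and hence a point of $\Q^s$. So we can
choose $d\in O$ at which $\pi|_O$ is \'etale, with $\pi(d)\in\Q^s$. The
scheme $B=\pi^{-1}(\pi(d))$ is defined by polynomials with rational
coefficients. We claim that its tautological family is miniversal at
$d$.

Let $d_R$ be a deformation of $d$. The map
$\gamma\mapsto\pi(\gamma\cdot d_R)$ on $\GL_n$ over $R$ is smooth at
the identity of the closed fiber. By Hensel's lemma, there is
$\gamma\equiv1$ modulo $\m$ with $\pi(\gamma\cdot d_R)=\pi(d)$. So the
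family is complete. If $\m^2=0$, then two equivalent $R$-points of $B$
differ by an element of $\m\otimes T_dO$ which is killed by $\pi$. This
element is zero, because $\pi$ is injective on $T_dO$.\qed

\section{Conclusions}

The description of the moduli space by projective orbifolds and jump
deformations holds up to dimension four, and in no higher dimension.
The rule for attaching the strata fails from dimension five on, and
rational families are insufficient from dimension fourteen on. We do
not know whether fourteen is the least dimension in which $\LL_n$ has a
component that is not unirational. The lists in \cite{fp3,fp4,fp5} show
that this dimension is at least six.

When all dimensions are taken together, the only restriction on a
miniversal base is the arithmetic one in Theorem~\ref{T4}, which
reflects the fact that the Jacobi identity has rational coefficients.
For example, an isolated point of a scheme of finite type over $\Q$ is
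algebraic. So by Theorems~\ref{T3} and \ref{T4}, a finite dimensional
local $\C$-algebra is a miniversal base exactly when it is defined over
$\overline\Q$, and it is then the base for a solvable Lie algebra with
an open orbit.

\end{document}
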